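\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Proj}{\textnormal{Proj}\,}
\newcommand{\Spec}{\textnormal{Spec}\,}
\newcommand{\Supp}{\textnormal{Supp}\,}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\id}{\mathfrak}
\newcommand{\St}{\mathcal{S}t}
\newcommand{\hilb}{{\mathcal{H}\textnormal{ilb}}}
\newcommand{\hilbp}{{\mathcal{H}\textnormal{ilb}_{p(z)}^n}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{introThA}{Theorem A}
\newtheorem*{introThB}{Theorem B}

\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
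\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Rational components of Hilbert schemes\\ without counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification 2020: 14C05. Keywords: Hilbert schemes, Rationality, Lexicographic point.}}

\begin{abstract}
Lella and Roggero proved that a component of $\hilbp$ is rational if it is smooth, if it is smooth at a segment ideal, or if it is the Reeves--Stillman component. We give a short proof of all three statements, in any characteristic. It does not use Gr\"obner bases, equations for the Hilbert scheme, the Bia{\l}ynicki-Birula decomposition or the smoothness theorem of Reeves and Stillman. We reprove the latter on the way: every tangent vector at the lexicographic point comes from perturbing the factors of the monomial generators, and such a perturbation is flat to all orders.
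\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and complete proof of the main theorem of Lella and Roggero \cite[Theorem C]{LR} on the Hilbert scheme $\hilbp$ of subschemes of $\PP^n$ with Hilbert polynomial $p(z)$. Let $r$ be the Gotzmann number of $p(z)$. An \emph{$(r,\prec)$-segment ideal} is one generated by the largest monomials of degree $r$ for a term ordering $\prec$.

\begin{introThA}[Lella--Roggero]
Let $H$ be an irreducible component of $\hilbp$, or the support of such a component. Then $H$ is rational in each of the following cases:
\begin{enumerate}[i)]
\item $H$ is smooth;
\item for some term ordering $\prec$, an $(r,\prec)$-segment ideal is a smooth point of $H$;
\item $H$ contains the lexicographic point, that is, $H$ is the Reeves--Stillman component $H_{RS}$.
\end{enumerate}
\end{introThA}

The proof in \cite{LR} constructs Gr\"obner strata by Buchberger's algorithm, shows that they are well defined and positively graded, and matches their equations with determinantal equations of $\hilbp$. For \emph{i)} and \emph{ii)} shorter routes are known. One can invoke the theory of Bia{\l}ynicki-Birula \cite{BB}. Or one can follow Bertone, Cioffi and Roggero \cite[Theorem 6.10]{BCR}, who show that smoothness is needed only at the point given by the largest Pl\"ucker coordinate not vanishing on $H$. We take this point from \cite{BCR}, the torus action from \cite{BB}, and the embedding of a graded scheme in its tangent space from \cite{RT,LR}. Together they reduce \emph{i)} and \emph{ii)} to an inspection of one chart of the Grassmannian. No new idea is claimed for this part.

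\medskip

Most of the difficulty lies in \emph{iii)}, where smoothness is not a hypothesis and has to be proved. The proofs known to us bound the dimension of the tangent space at the lexicographic point from above, bound the dimension of the component from below, and check that the two numbers agree. This is the method of Reeves and Stillman \cite[Theorems 3.3 and 4.1]{RS}. It is also that of \cite[\S\ 7]{LR}, where it takes a double induction, a comparison of the strata of different truncations, and a further result from \cite{RT}. The recent papers \cite{SS,SSS,Ra} quote \cite{RS} for this fact. Our contribution is a direct proof of the following statement, which is the strong form of \emph{iii)} given in \cite[Theorem 7.3]{LR} and contains the smoothness theorem of \cite{RS}.

\begin{introThB}
The open subscheme of $\hilbp$ on which the Pl\"ucker coordinate of the lexicographic point does not vanish is an affine space.
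\end{introThB}

The saturated lexicographic ideal is generated by $n$ products $f_0\cdots f_i\ell_i$, and their syzygies are formal identities in the factors. Therefore the factors can be perturbed freely without losing flatness. A divisibility argument, applied to the last generator, shows that these perturbations account for all tangent vectors. So every tangent vector lifts to all orders, and this suffices. Different perturbations may give the same deformation, but we never need to know when they do. This is the source of the simplification: no dimension is computed, no general member of the component is described, and all Hilbert polynomials are treated at once, without induction.

Ideals of this product shape are well known. They occur in \cite{RS,RT}, as the canonical critical ideals of Murai and Hibi \cite{MH}, and as the residual flags of Skjelnes and Smith \cite{SS}. Here the linear factors are also allowed to acquire poles along $X_n=0$, so that the same formula covers the motion of the embedded points.

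\medskip

In \S\ \ref{sec:notation} we fix the notation and state the general facts that we quote. Items \emph{i)} and \emph{ii)} are proved in \S\ \ref{sec:open}, and Theorem B and item \emph{iii)} in \S\ \ref{sec:lex}. The last section is not needed for these proofs: it translates the results into the language of Gr\"obner strata and gives an example.

\section{Notation}\label{sec:notation}

\begin{enumerate}
\item The field $k$ is algebraically closed, of any characteristic, and $k[X]=k[X_0,\dots,X_n]$ with $n\geqslant1$. A term ordering $\prec$ is also regarded as a total ordering of the group $\ZZ^{n+1}$. The reduced scheme underlying $Y$ is $\Supp Y$. We put $A_s=k[\eps]/(\eps^s)$, so that a tangent vector is a point with values in $A_2$.

\item\label{not:hilb} Let $t=\dim k[X]_r-p(r)$ and let $\GG$ be the Grassmannian of $t$-dimensional subspaces of $k[X]_r$. The map $Z\mapsto I(Z)_r$ is a closed embedding of $\hilbp$ in $\GG$ (see \cite{Go} and \cite[\S\ 4]{HS}). We identify a subspace with the ideal it generates. The torus $T$ of diagonal matrices acts on $\GG$ and preserves $\hilbp$. Being connected, it preserves the support of each component.

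\item\label{not:pl} An ideal $\id j$ generated by $t$ monomials of degree $r$ determines a Pl\"ucker coordinate $\Delta_{\id j}$ and a chart $U_{\id j}=\{\Delta_{\id j}\neq0\}\subset\GG$. A point of $U_{\id j}$ has a unique basis
\begin{equation}\label{eq:chart}
P_\gamma=X^\gamma+\sum_{X^\alpha\notin\id j}C_{\gamma\alpha}X^\alpha\qquad (X^\gamma\in\id j,\ |\gamma|=|\alpha|=r).
\end{equation}
Thus $U_{\id j}$ is an affine space with coordinates $C_{\gamma\alpha}$ and origin $\id j$. We have $C_{\gamma\alpha}=\pm\Delta_{\id j'}/\Delta_{\id j}$, where $\id j'$ is obtained from $\id j$ by replacing the generator $X^\gamma$ with $X^\alpha$. We order the ideals $\id j$ by comparing lexicographically their $\prec$-decreasing lists of generators. Then $X^\alpha\succ X^\gamma$ implies $\id j'\succ\id j$, and the $(r,\prec)$-segment ideal is the largest of all.

\item\label{not:tangent} The $A_s$-points of $\hilbp$ centered at $Z$ are the closed subschemes of $\PP^n_{A_s}$ that are flat over $A_s$ and have closed fibre $Z$. The tangent space at $Z$ is $\Hom(\mathcal I_Z,\OO_Z)$: a first-order deformation with local equations $g_i+\eps h_i$ corresponds to the homomorphism given locally by $g_i\mapsto h_i$ (see \cite[\S\ 2]{Ha}).

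\item\label{not:flat} We use the usual criterion for flatness \cite[Appendix A]{Se}. Let $S$ be a polynomial ring over $k$, and let $G_i\in S\otimes A_s$ be finitely many elements with reductions $g_i\in S$. If the syzygies of the $g_i$ are generated by reductions of syzygies of the $G_i$, then $(S\otimes A_s)/(G_i)_i$ is flat over $A_s$.
\end{enumerate}

\section{Every component has a homogeneous open subset}\label{sec:open}

\begin{defin}
A scheme is \emph{homogeneous with vertex $o$} if it is the spectrum of a finitely generated graded $k$-algebra $B=\bigoplus_{d\geqslant0}B_d$ with $B_0=k$, and $o$ is the point defined by $B_+=\bigoplus_{d>0}B_d$.
\end{defin}

The next lemma combines two standard facts, the graded Nakayama lemma and the curvilinear criterion for smoothness.

\begin{lemma}\label{lem:cone}
For a homogeneous scheme $\Spec B$ with vertex $o$, the following are equivalent:
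\begin{enumerate}[i)]
\item $\Spec B$ is an affine space;
\item $o$ is a smooth point;
\item every tangent vector $B\to A_2$ at $o$ lifts to $B\to A_s$, for every $s\geqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)} $\Rightarrow$ \emph{ii)} is clear, and \emph{ii)} $\Rightarrow$ \emph{iii)} is the infinitesimal lifting property.

\emph{iii)} $\Rightarrow$ \emph{i)}: choose homogeneous elements of $B_+$ that give a basis of $B_+/B_+^2$. By induction on the degree they generate $B$, so $B=k[y_1,\dots,y_d]/\id a$ with $\id a\subseteq(y_1,\dots,y_d)^2$. Suppose that $0\neq P\in\id a$, and let $P_m$ be its nonzero part of lowest degree $m$ for the usual grading. Choose $c\in k^d$ with $P_m(c)\neq0$. Then $y_i\mapsto c_i\eps$ is a tangent vector, and any lift of it to $A_{m+1}$ sends $P$ to $P_m(c)\eps^m\neq0$. This is absurd, so $\id a=0$.
\end{proof}

\begin{prop}\label{prop:chart}
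Let $Y\subseteq\GG$ be a $T$-stable closed subscheme. Suppose that $Y$ meets $U_{\id j}$ and that $\Delta_{\id j'}$ restricts to zero on $Y$ for every $\id j'\succ\id j$. Then $\id j\in Y$, and $Y\cap U_{\id j}$ is homogeneous with vertex $\id j$.
\end{prop}

\begin{proof}
By Notation \ref{not:pl}, the coordinates $C_{\gamma\alpha}$ with $\alpha\succ\gamma$ are zero on $Y\cap U_{\id j}$. Hence its coordinate ring $B\neq0$ is generated by those with $\gamma-\alpha\succ0$. No nonempty sum of such vectors $\gamma-\alpha$ is zero, so their convex hull in $\mathbb Q^{n+1}$ misses the origin. Thus some $\omega\in\ZZ^{n+1}$ satisfies $\omega\cdot(\gamma-\alpha)>0$ for all of them. The subgroup $X_i\mapsto\tau^{-\omega_i}X_i$ of $T$ preserves $Y\cap U_{\id j}$ and multiplies $C_{\gamma\alpha}$ by $\tau^{\omega\cdot(\gamma-\alpha)}$. It therefore defines a grading of $B$ in which our generators have positive degree. So $B_0=k$, and $B_+$ defines the origin $\id j$.
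\end{proof}

\begin{theorem}\label{th:open}
Let $H$ be as in Theorem A, let $\prec$ be any term ordering, and let $\id j$ be the largest ideal such that $H$ meets $U_{\id j}$. Then $\id j\in H$, and $(\Supp H)\cap U_{\id j}$ is homogeneous with vertex $\id j$. If $H$ is smooth at $\id j$, then $H$ is rational. In particular, items i) and ii) of Theorem A hold.
\end{theorem}

\begin{proof}
For $\id j'\succ\id j$, the coordinate $\Delta_{\id j'}$ vanishes at every point of the reduced scheme $\Supp H$, so it restricts to zero there. Hence Proposition \ref{prop:chart} applies to $Y=\Supp H$. If $H$ is smooth at $\id j$, then $H$ and $Y$ coincide on a neighbourhood of $\id j$, which is dense. By Lemma \ref{lem:cone}, $Y\cap U_{\id j}$ is an affine space, so $H$ is rational.

This gives \emph{i)}. For \emph{ii)}, a segment ideal lying on $H$ belongs to its own chart and is the largest of all the ideals, so it equals $\id j$.
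\end{proof}

\section{The lexicographic point is unobstructed}\label{sec:lex}

In this section $\prec$ is \texttt{Lex}, with $X_0\succ\dots\succ X_n$. We leave aside the Hilbert polynomials of $\emptyset$ and of $\PP^n$, for which $\hilbp=\Spec k$.

\begin{notation}
Let $\id L$ be the $(r,\mathtt{Lex})$-segment ideal in $\GG$. By Macaulay's description \cite{Mac} (see \cite[Notation 1.2]{RS} or \cite[Proposition 2.5]{SS}), it is a point of $\hilbp$, the \emph{lexicographic point}, and there are integers $e_0,\dots,e_{n-1}\geqslant0$ with sum $r$ such that its saturation is
\[
I=(g_0,\dots,g_{n-1}),\qquad g_i=f_0\cdots f_i\,\ell_i,
\]
where
\[
f_i=X_i^{e_i},\qquad \ell_i=X_i\ \text{ for } i\leqslant n-2,\qquad \ell_{n-1}=1.
\]
The generators need not be minimal, and empty products are $1$. We put $Z=\Proj k[X]/I$, $D_i=\{X_i\neq0\}\subset\PP^n$ and $R=k[X][X_n^{-1}]$.
\end{notation}

For $i<j$ the least common multiple of $g_i$ and $g_j$ is $\ell_ig_j$. So the syzygies of the monomials $g_i$ are generated by
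\begin{equation}\label{eq:syz}
\ell_i\,g_j=f_{i+1}\cdots f_j\,\ell_j\,g_i\qquad(i<j).
\end{equation}

\begin{defin}
A \emph{perturbation} $(u,v,w)$ consists of homogeneous elements
\[
u_i\in k[X]_{e_i}\quad(0\leqslant i\leqslant n-1),\qquad v_i\in k[X]_1,\quad w_i\in R\quad(0\leqslant i\leqslant n-2),
\]
with $w_i$ of degree $1-(e_{i+1}+\dots+e_{n-2})$. Its factors are
\[
F_i=f_i+\eps u_i,\qquad L_i=X_i+\eps v_i,\qquad L_i'=L_i+\eps w_iF_{i+1}\cdots F_{n-2},
\]
together with $L_{n-1}=L'_{n-1}=1$. Its equations are
\[
G_i=F_0\cdots F_i\,L_i,\qquad G_i'=F_0\cdots F_i\,L_i'\qquad(0\leqslant i\leqslant n-1).
\]
\end{defin}

\begin{prop}\label{prop:flat}
For every perturbation and every $s$, the equations $G_i$ on $D_0\cup\dots\cup D_{n-1}$ and the equations $G_i'$ on $D_n$ define a closed subscheme of $\PP^n_{A_s}$, flat over $A_s$, with closed fibre $Z$.
\end{prop}

\begin{proof}
We have $G_i'\equiv G_i$ modulo $\Phi=F_0\cdots F_{n-2}$. To glue, it is therefore enough to see that both ideals contain $\Phi$ on $D_j\cap D_n$, for each $j<n$. If $j\leqslant n-2$, then $L_j$ and $L_j'$ are invertible there, because $\eps$ is nilpotent. So both ideals contain $F_0\cdots F_j$, which divides $\Phi$. If $j=n-1$, then $F_{n-1}$ is invertible, and $G_{n-1}=G_{n-1}'=\Phi F_{n-1}$.

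Both $G_i$ and $G_i'$ reduce to $g_i$. The syzygy \eqref{eq:syz} lifts to the identity $L_iG_j=F_{i+1}\cdots F_jL_jG_i$, and to the same identity with $L'$ and $G'$. Flatness follows on each chart from Notation \ref{not:flat}.
\end{proof}

No $g_i$ involves $X_n$, so $X_n$ is a nonzerodivisor on $\OO_Z$. Hence a tangent vector $\varphi\in\Hom(\mathcal I_Z,\OO_Z)$ is determined by its restriction to $D_n$, that is, by the classes of the $\varphi(g_j)$ in $R/IR$. Taking $s=2$, a perturbation gives the tangent vector
\begin{equation}\label{eq:tangent}
g_j\longmapsto\sum_{i\leqslant j}u_i\,\frac{g_j}{f_i}\ +\ v_j\,f_0\cdots f_j\ +\ w_j\,f_0\cdots f_{n-2},
\end{equation}
where $v_{n-1}=w_{n-1}=0$. Note that it depends linearly on $(u,v,w)$.

From now on a \emph{monomial} is a monomial of $R$, so its exponent of $X_n$ may be negative. It is \emph{standard} if it is not in $IR$.

\begin{lemma}\label{lem:index}
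A monomial $\mu=X^\alpha$ is standard if and only if there is an $i\leqslant n-1$, called its \emph{index}, such that
\[
\alpha_0=e_0,\quad\dots,\quad\alpha_{i-1}=e_{i-1},\quad\alpha_i<e_i.
\]
In that case $f_0\cdots f_{i-1}$ divides $\mu$, and $\mu$ stays standard when multiplied by any monomial in $X_{i+1},\dots,X_n$.
\end{lemma}

\begin{proof}
If $\alpha_i=e_i$ for all $i\leqslant n-1$, then $g_{n-1}$ divides $\mu$. Otherwise take the first $i$ with $\alpha_i\neq e_i$. If $\alpha_i>e_i$, then $g_i$ divides $\mu$. If $\alpha_i<e_i$, no $g_j$ does: compare the exponents of $X_j$ when $j<i$, and those of $X_i$ when $j\geqslant i$. The last assertion follows at once.
\end{proof}

\begin{prop}\label{prop:onto}
Every tangent vector $\varphi$ to $\hilbp$ at $Z$ comes from a perturbation.
\end{prop}

\begin{proof}
Let $h_j\in R$ be the linear combination of standard monomials, of the same degree as $g_j$, that represents $\varphi(g_j)$. The syzygies \eqref{eq:syz} involving the last generator give
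\begin{equation}\label{eq:rel}
X_j\,h_{n-1}\equiv f_{j+1}\cdots f_{n-1}\,h_j\pmod{IR}\qquad(j\leqslant n-2).
\end{equation}

\textbf{Step 1:} \emph{If a monomial $\mu$ of $h_j$ is not in $k[X]$, then its index is $n-1$, and $j\neq n-1$.}

For $N\gg0$, the global section $X_{n-1}^N\varphi(g_j)$ of $\OO_Z(N+\deg g_j)$ is the restriction of a form, by Serre vanishing. So $X_{n-1}^Nh_j$ lies in $k[X]+IR$, a space spanned by monomials. As $X_{n-1}^N\mu\notin k[X]$, we get $X_{n-1}^N\mu\in IR$. By Lemma \ref{lem:index} the index of $\mu$ is $n-1$. Since its exponent of $X_n$ is negative, it follows that $\deg\mu<r=\deg g_{n-1}$. Hence $j\neq n-1$.

\medskip

\textbf{Step 2:} \emph{We may assume that $h_{n-1}=0$.}

Let $\mu$ be a monomial of $h_{n-1}$, of index $i$, and let $i\leqslant j\leqslant n-2$. By \eqref{eq:rel}, $X_j\mu$ belongs to the monomial ideal
\[
IR+f_{j+1}R=(g_0,\dots,g_j,f_{j+1})R.
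\]
None of $g_0,\dots,g_j$ divides $X_j\mu$. For $j>i$ this is because $X_j\mu$ is standard. For $j=i$ it is because, for each $m\leqslant i$, the exponent of $X_m$ is at most $e_m$ in $X_i\mu$ and is $e_m+1$ in $g_m$. Therefore $f_{j+1}$ divides $X_j\mu$, and so it divides $\mu$.

Thus $\mu$ is divisible by $f_{i+1},\dots,f_{n-1}$ as well as by $f_0,\dots,f_{i-1}$, hence by $g_{n-1}/f_i$. By Step 1 it lies in $k[X]$. Grouping the monomials by index, we obtain
\[
h_{n-1}=\sum_{i}u_i\,\frac{g_{n-1}}{f_i}\qquad\text{with } u_i\in k[X]_{e_i}.
\]
Subtract from $\varphi$ the tangent vector of the perturbation $(u,0,0)$. By \eqref{eq:tangent} the difference has $h_{n-1}=0$, and by linearity it is enough to treat this difference.

\medskip

\textbf{Step 3:} \emph{If $h_{n-1}=0$, then $\varphi$ comes from a perturbation $(0,v,w)$.}

Let $\mu$ be a monomial of $h_j$, with $j\leqslant n-2$. Now \eqref{eq:rel} gives $f_{j+1}\cdots f_{n-1}\mu\in IR$. By Lemma \ref{lem:index} the index of $\mu$ exceeds $j$, so $f_0\cdots f_j$ divides $\mu$. If $\mu\in k[X]$, the quotient is a variable, since it has degree $1$. If $\mu\notin k[X]$, then $f_0\cdots f_{n-2}$ divides $\mu$, by Step 1. Hence
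\[
h_j=v_j\,f_0\cdots f_j+w_j\,f_0\cdots f_{n-2}
\]
with $v_j\in k[X]_1$ and $w_j\in R$ of the required degree. This is \eqref{eq:tangent} with $u=0$.
\end{proof}

We can now prove Theorem B and item \emph{iii)} of Theorem A.

\begin{theorem}\label{th:lex}
The scheme $\hilbp\cap U_{\id L}$ is an affine space. Consequently the lexicographic point is smooth and lies on a single component $H_{RS}$, and this component is rational.
\end{theorem}

\begin{proof}
No ideal is larger than $\id L$, so Proposition \ref{prop:chart} applies to $Y=\hilbp$ with its full scheme structure. Thus $\hilbp\cap U_{\id L}$ is homogeneous with vertex $\id L$. Every tangent vector at the vertex comes from a perturbation, by Proposition \ref{prop:onto}. The same perturbation lifts it to every $A_s$, by Proposition \ref{prop:flat}. We conclude by Lemma \ref{lem:cone}.
\end{proof}

\section{Gr\"obner strata and an example}\label{sec:strata}

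In \cite{LR} the open subsets found above are described as Gr\"obner strata. We recover that description here. Let $\id j\in\hilbp$ be a monomial ideal, and let $W\subseteq U_{\id j}$ be the linear subspace on which $C_{\gamma\alpha}=0$ for all $\alpha\succ\gamma$. On $W$ the polynomials $P_\gamma$ of \eqref{eq:chart} are monic with leading terms $X^\gamma$. The \emph{stratum} $\St_h(\id j)$ is the subscheme of $W$ defined by the coefficients of complete reductions of their $S$-polynomials.

\begin{prop}\label{prop:strata}
The stratum $\St_h(\id j)$ is the closed subscheme of $\hilbp\cap U_{\id j}$ defined by $\Delta_{\id j'}=0$ for all $\id j'\succ\id j$.
\end{prop}

\begin{proof}
These equations define $W$ in $U_{\id j}$. Indeed, they include the equations of $W$ by Notation \ref{not:pl}, and expanding $\bigwedge_\gamma P_\gamma$ shows that they all hold on $W$.

Take a point of $W$ with values in a Noetherian $k$-algebra $A$, and put $Q=A[X]/(P_\gamma)_\gamma$. By the division algorithm, for $d\geqslant r$ the $p(d)$ monomials of $k[X]_d$ outside $\id j$ generate the $A$-module $Q_d$. Buchberger's criterion holds for monic polynomials over $A$ \cite[\S\ 4.2]{AL}. It says that the point lies in $\St_h(\id j)$ if and only if these generators form a basis for all $d\geqslant r$. This happens if and only if $Q_d$ is locally free of rank $p(d)$ for all $d\geqslant r$, which is the condition for an $A$-point of $\GG$ to lie in $\hilbp$ \cite[\S\ 4]{HS}.
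\end{proof}

\begin{cor}
The open subset $(\Supp H)\cap U_{\id j}$ of Theorem \ref{th:open} is an irreducible component of $\Supp\St_h(\id j)$. For \textnormal{\texttt{Lex}}, the stratum $\St_h(\id L)$ is an affine space.
\end{cor}

\begin{proof}
By Proposition \ref{prop:strata} we have $(\Supp H)\cap U_{\id j}\subseteq\St_h(\id j)\subseteq\hilbp\cap U_{\id j}$, and the first set is an irreducible component of the last. For $\id j=\id L$ the second inclusion is an equality, and Theorem \ref{th:lex} applies.
\end{proof}

Together with Theorem A, this recovers all of \cite[Theorems 6.3 and 7.3]{LR}. Although no dimension was needed, the dimension of $H_{RS}$ can be read off from the proof of Proposition \ref{prop:onto}.

\begin{example}
For $\hilb^3_{4z}$ we have $(e_0,e_1,e_2)=(0,4,2)$ and $I=(X_0,X_1^5,X_1^4X_2^2)$. By Step 2, the possible values of $h_2$ form a space of dimension $16$. A basis consists of $X_1^4X_2X_3$, $X_1^4X_3^2$ and the products of $X_2^2$ with the $14$ quartic monomials of $k[X_1,X_2,X_3]$ other than $X_1^4$. By Step 3, the tangent vectors with $h_2=0$ are given by arbitrary
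\[
h_1\in\langle X_1^4X_2,\ X_1^4X_3\rangle,\qquad h_0\in\langle X_1,\ X_2,\ X_3,\ X_1^4X_3^{-3},\ X_1^4X_2X_3^{-4}\rangle.
\]
Since $16+2+5=23$, the lexicographic chart is $\Af^{23}$, in agreement with \cite[\S\ 8]{LR}. The last two monomials show that the terms $w_i$ cannot be omitted.
\end{example}

\end{document}
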